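\documentclass[oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Coeff}{\mathcal{C}\!\textit{oeff}}
\newcommand{\PreSh}{\mathcal{P}\!\textit{re}\mathcal{S}\!\textit{h}}
\newcommand{\OMackey}{\cO\textrm{-}\mathcal{M}ackey}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Sp}{Sp}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
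\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{MainTheorems}{Theorem}
\renewcommand{\theMainTheorems}{\Alph{MainTheorems}}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title[Global dimension and abelian sections]{Abelian sections control the global dimension of rational coefficient systems for every finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we determine the global dimension of the category of rational coefficient systems for every finite group \(G\), up to an absolute constant factor. For abelian groups, Barnes, Bohmann, Hill and K\k{e}dziorek identified this dimension with the number of prime-power cyclic factors. We prove that in general it lies between \(\rho(G)\) and \(C\rho(G)\), where \(\rho(G)\) is the largest number of such factors in an abelian section of \(G\). The upper bound also holds for rational incomplete Mackey functors for any disk-like transfer system, and it bounds the homological dimension of every interval in the subgroup lattice. We give exact values for solvable groups and for symmetric and alternating groups. It follows that the Frattini conjecture of those authors is true up to the factor \(C\), and we show that it is false as stated.
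\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection*{Background}
A recurring theme in the homological algebra of finite groups is that dimensions are detected by abelian groups. The model is Quillen's theorem \cite{Qui71} that the Krull dimension of the mod \(p\) cohomology ring is the \(p\)-rank. In this paper we prove a statement of this kind for the global dimension of rational coefficient systems, that is, of contravariant functors from the orbit category to rational vector spaces.

Coefficient systems are the incomplete Mackey functors with no transfers. When all transfers are present, the rational category is semi-simple by work of Greenlees and May \cite{GM95} and Th\'evenaz and Webb \cite{TW90}. The intermediate cases are indexed by transfer systems \(\cO\). Barnes, Hill and K\k{e}dziorek \cite{BHK} split the category of rational \(\cO\)-Mackey functors, and for disk-like \(\cO\) the pieces are categories of coefficient systems. Barnes, Bohmann, Hill and K\k{e}dziorek \cite{BBHK} used this to calculate the global dimension when \(G\) is abelian and \(\cO\) is disk-like. Their motivation is that this number bounds the length of the Adams spectral sequence for rational incomplete \(G\)-spectra. For coefficient systems their answer is the number of prime-power cyclic factors of \(G\).

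For non-abelian groups, \cite{BBHK} gives an upper bound by the lengths of chains of subgroups. This can be arbitrarily far from the truth, already for cyclic groups. The difficulty is that the relevant \(\ext\) groups are the cohomology groups of intervals in the subgroup lattice. These are understood for solvable groups, by Kratzer and Th\'evenaz \cite{KT85}, but have been calculated for few simple groups; see Shareshian \cite{Sha03} and Kramarev and Lokutsievskiy \cite{KLo09}. We show that the largest degree in which they are non-zero can be estimated without calculating them.

\subsection*{Main results}
Let \(\rho(G)\) be the largest number of prime-power cyclic factors of an abelian section of \(G\). By \cite{BBHK}, this is the largest global dimension which comes from an abelian section. Our main result is that non-abelian sections can increase it by at most a constant factor.

\begin{MainTheorems}[Theorem \ref{thm:main}]\label{thmA}
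There is a constant \(C\) such that every finite group \(G\) satisfies
\[
\rho(G)\leq \gldim(\Coeff^{\,G}_{\bQ})\leq C\rho(G).
\]
Moreover, \(\gldim(\OMackey^G_\bQ)\leq C\rho(G)\) for every disk-like transfer system \(\cO\).
\end{MainTheorems}

The proof uses the classification of finite simple groups, and we do not calculate \(C\). It gives two consequences outside equivariant algebra (Corollary \ref{cor:homology}). Firstly, every open interval in the subgroup lattice of \(G\) has zero reduced integral homology above degree \(C\rho(G)-2\). Secondly, an irredundant subset of \(G\), meaning one in which no element lies in the subgroup generated by the others, has at most \(C\rho(G)\) elements. The closest result we know of is Harper's polynomial bound \cite{Har23} for irredundant generating sets. That bound is in terms of the numbers of generators of the Sylow subgroups, and neither result implies the other.

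Irredundant sets also give exact formulas. In Definition \ref{def:invariants} we attach to \(\cO\) a number \(i(\cO)\), which for the trivial transfer system is the largest size of an irredundant subset of \(G\). In Definition \ref{def:lambda} we attach to \(G\) a number \(\lambda(G)\), which is zero exactly when \(G\) is solvable.

\begin{MainTheorems}[Theorems \ref{thm:solvable} and \ref{thm:disklike}]\label{thmB}
For every finite group \(G\) and disk-like transfer system \(\cO\),
\[
i(\cO)\leq \gldim(\OMackey^G_\bQ)\leq i(\cO)+\lambda(G).
\]
If \(G\) is solvable, then the global dimension is \(i(\cO)\). For coefficient systems, this is the largest number of complemented factors in a chief series of a subgroup of \(G\).
\end{MainTheorems}

The solvable case rests on the method of \cite{KT85}. The link between irredundant sets and complemented chief factors is due to Lucchini \cite{Luc13}. The main new step is Lemma \ref{lem:descent}, which shrinks a non-abelian chief factor while lowering the global dimension by at most one. An error term is needed in general, as we show for \(\PSL_2(23)\) in Example \ref{ex:psl}. None is needed for symmetric and alternating groups.

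\begin{MainTheorems}[Theorem \ref{thm:symmetric}]\label{thmC}
For \(n\geq 2\), the global dimension of rational coefficient systems is \(n-1\) for the symmetric group \(S_n\) and \(n-2\) for the alternating group \(A_n\).
\end{MainTheorems}

This is a homological strengthening of Whiston's theorem \cite{Whi00} that an irredundant subset of \(S_n\) has at most \(n-1\) elements.

Finally, the Frattini conjecture \cite[Conjecture 8.3]{BBHK} predicts that the global dimension of the rational incidence algebra of the subgroup lattice is always realised between some subgroup \(H\) and its Frattini subgroup \(\Phi H\).

\begin{MainTheorems}[Theorem \ref{thm:frattini}]\label{thmD}
The Frattini conjecture holds up to the factor \(C\) for every finite group. It is false for a solvable group of order \(17^2\cdot 48\).
\end{MainTheorems}

\subsection*{Structure of the paper}
Section \ref{sec:definitions} translates the problem into one about intervals of subgroups, and Section \ref{sec:normal} splits an interval along a normal subgroup. We treat solvable groups in Section \ref{sec:solvable}. In Section \ref{sec:descent} we reduce to that case with an error of \(\lambda(G)\), and in Section \ref{sec:simple} we bound this error and prove Theorem \ref{thmA}. Section \ref{sec:symmetric} concerns symmetric and alternating groups. We finish with the Frattini conjecture in Section \ref{sec:frattini} and three examples in Section \ref{sec:examples}.

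\section{Definitions and a reduction to intervals}\label{sec:definitions}

All groups and posets are finite, and \(k\) is a field. We write \(\Sub_G\) for the lattice of subgroups of \(G\), and \([K,H]\) and \((K,H)\) for its closed and open intervals. A \emph{section} of \(G\) is a quotient of a subgroup. We let \(\Omega(G)\) be the number of prime factors of \(\abs{G}\), counted with multiplicity, and \(v_p(G)\) the multiplicity of the prime \(p\).

A \emph{transfer system} \(\cO\) is a partial order \(\to\) on \(\Sub_G\) which refines inclusion, is invariant under conjugation, and is such that \(K\to H\) and \(L\leq H\) imply \(K\cap L\to L\). It is \emph{disk-like} if it is generated by relations \(H\to G\). The subgroups \(H\) with \(H\to G\) are closed under intersection. Hence each subgroup \(K\) lies in a smallest such subgroup, which we call \(\widehat K\).

\begin{definition}\label{def:invariants}
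For \(K\leq H\), let \(i(K,H)\) be the largest \(n\) for which there are \(x_1,\dots,x_n\in H\) with
\[
x_j\notin\langle K,\ x_l : l\neq j\rangle\quad\text{for all }j.
\]
Set \(i(G)=i(1,G)\) and \(i(\cO)=\max_{K\leq G} i(K,\widehat K)\).
\end{definition}

For a set \(\cP\) of subgroups which is closed under conjugation, let \(\Coeff^{\,G}_{\cP,k}\) be the category of contravariant functors from the orbits \(G/H\), \(H\in\cP\), to \(k\)-vector spaces. We omit \(\cP\) when it is all of \(\Sub_G\). The only fact we need about the category \(\OMackey^G_\bQ\) of rational \(\cO\)-Mackey functors is the following.

\begin{theorem}[{\cite[Theorem D]{BHK}}]\label{thm:BHK}
Let \(\cO\) be disk-like. For \(H\to G\), put \(\cP_H=\{K\mid \widehat K=H\}\). Then \(\OMackey^G_\bQ\) is equivalent to the product of the categories \(\Coeff^{\,N_G(H)}_{\cP_H,\bQ}\) over the conjugacy classes of such \(H\).
\end{theorem}

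For a poset \(\cP\), let \(\PreSh_k(\cP)\) be the category of contravariant functors from \(\cP\) to \(k\)-vector spaces. This is the category of modules over the incidence algebra. Its simple objects are the presheaves \(S_x\) with value \(k\) at \(x\) and zero elsewhere.

\begin{definition}
Set \(\gamma(\cP)=\gldim\PreSh_k(\cP)\) and \(g(G)=\gamma(\Sub_G)\). For \(x\leq y\), let \(h(x,y)\) be the largest \(n\) with \(\ext^n(S_y,S_x)\neq0\), or \(-\infty\) if there is none.
\end{definition}

\begin{theorem}[{\cite[Proposition 1.1 and Theorem 1.2]{IZ90}}]\label{thm:IZ}
We have \(\gamma(\cP)=\max_{x\leq y}h(x,y)\) and \(h(x,x)=0\). For \(x<y\),
\[
\ext^n(S_y,S_x)\cong\widetilde H^{n-2}(\abs{(x,y)};k).
\]
Here \(\abs{(x,y)}\) is the order complex, and \(\widetilde H^{-1}(\emptyset;k)=k\).
\end{theorem}

In particular, \(h(x,y)\) depends only on the poset \([x,y]\). An \emph{embedding} of posets is a map \(\theta\) such that \(x\leq x'\) if and only if \(\theta(x)\leq\theta(x')\). The next lemma collects standard facts; compare \cite{KLo09} for (2) and \cite{GPW99} for (4).

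\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item The number \(h(x,y)\) is at most the length of \([x,y]\). Hence \(g(G)\leq\Omega(G)\).
\item If \(h(x,y)=n\geq1\), then \(h(x,z)\geq n-1\) for some \(z\) with \(x\leq z<y\). Hence \(g(G)\leq1+\max_{M<G}g(M)\) for \(G\neq1\).
\item We have \(\gamma(\cP\times\cP')=\gamma(\cP)+\gamma(\cP')\).
\item If a lattice \(\cL\) embeds in a poset \(\cP\), then \(\gamma(\cL)\leq\gamma(\cP)\).
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds by the dimension of the order complex. For (2), take \(z=x\) if \(n=1\). If \(n\geq2\), build \(\abs{(x,y)}\) from the empty complex by adding the elements \(z\) in an order which refines the partial order. Each step attaches a cone on \(\abs{(x,z)}\). If every \(\widetilde H^{n-3}(\abs{(x,z)};k)\) were zero, then \(\widetilde H^{n-2}\) would remain zero at every step.

Part (3) is the K\"unneth formula for \(\ext\), since the incidence algebra of a product, and each of its simple modules, is a tensor product.

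For (4), let \(\theta\) be the embedding and put \(r(y)=\bigvee\{x\in\cL\mid\theta(x)\leq y\}\). Then \(r\) preserves order and \(r\theta\) is the identity. The functors \(r^*\) and \(\theta^*\) are exact, so they act on Yoneda extensions. Thus \(\ext^n(X,Y)\) is a retract of \(\ext^n(r^*X,r^*Y)\).
\end{proof}

Let \(\mathcal B_n\) be the lattice of subsets of \(\{1,\dots,n\}\). By (3), \(\gamma(\mathcal B_n)=n\). The relation between these lattices and irredundant sets appears in \cite{CC02}.

\begin{corollary}\label{cor:lower}
The lattice \(\mathcal B_n\) embeds in \([K,H]\) if and only if \(n\leq i(K,H)\). Hence \(i(K,H)\leq\gamma[K,H]\) and \(\rho(G)\leq i(G)\leq g(G)\).
\end{corollary}
\begin{proof}
Elements as in Definition \ref{def:invariants} give the embedding \(J\mapsto\langle K,\ x_j: j\in J\rangle\). Given an embedding \(\theta\), choose \(x_j\) in \(\theta(\{j\})\) but not in \(\theta(\{1,\dots,n\}\setminus\{j\})\). If \(A/B\) is a product of \(n\) non-trivial cyclic groups, then \(\mathcal B_n\) embeds in \([B,A]\).
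\end{proof}

We now pass from coefficient systems to presheaves. For abelian groups this is done in \cite[Section 5]{BBHK}, and an averaging argument works in general.

\begin{lemma}\label{lem:reduction}
If \(\abs{G}\) is invertible in \(k\), then \(\gldim(\Coeff^{\,G}_{\cP,k})=\gamma(\cP)\). In particular, \(\gldim(\Coeff^{\,G}_k)=g(G)\).
\end{lemma}
\begin{proof}
A coefficient system \(X\) gives a presheaf \(UX\) with \(UX(H)=X(G/H)\), using the canonical projections. A presheaf \(M\) gives a coefficient system \(RM\) with
\[
RM(S)=\prod_{s\in S}M(G_s),
\]
where a map of orbits \(f\) acts by letting \((f^*m)_s\) be the restriction of \(m_{f(s)}\). Let \(\iota_s\colon G/G_s\to S\) be the isomorphism taking the identity coset to \(s\). The functor \(R\) is right adjoint to \(U\), with unit \(x\mapsto(\iota_s^*x)_s\). Both functors are exact, so
\[
\ext^n(Y,RM)\cong\ext^n(UY,M).
\]

The unit has the retraction \(m\mapsto\abs{S}^{-1}\sum_s(\iota_s^{-1})^*m_s\). This is natural in \(S\) because the fibres of a map of orbits all have the same size. So \(\ext^n(Y,X)\) is a retract of \(\ext^n(UY,UX)\), which proves one inequality.

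For the other, let \(Y\) take the value \(k\) on orbits isomorphic to \(G/H\), with isomorphisms acting by the identity, and zero elsewhere. Then \(S_H\) is a summand of \(UY\). Hence \(\ext^n(S_H,S_K)\) is a summand of \(\ext^n(Y,RS_K)\).
\end{proof}

\begin{corollary}\label{cor:disklike}
For \(\cO\) disk-like and \(k=\bQ\), we have \(\gldim(\OMackey^G_\bQ)=\max_{K\leq G}\gamma[K,\widehat K]\).
\end{corollary}
\begin{proof}
If \(K\in\cP_H\), then \([K,H]\subseteq\cP_H\). Now apply Theorems \ref{thm:BHK} and \ref{thm:IZ} and Lemma \ref{lem:reduction}.
\end{proof}

\section{Normal subgroups and global dimension}\label{sec:normal}

Our one topological tool is the homotopy complementation formula.

\begin{theorem}[\cite{BW83}]\label{thm:BW}
Let \(z\neq\hat0,\hat1\) be an element of a lattice. If the complements of \(z\) form an antichain, then
\[
\abs{(\hat0,\hat1)}\simeq\bigvee_{c}\Sigma\big(\abs{(\hat0,c)}*\abs{(c,\hat1)}\big),
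\]
where \(c\) runs over the complements of \(z\). In particular, \(\abs{(\hat0,\hat1)}\) is contractible if there are none.
\end{theorem}

Let \(K\leq H\) and \(N\trianglelefteq H\). A \emph{complement to \(N\) over \(K\)} is a subgroup \(D\in[K,H]\) with \(DN=H\) and \(D\cap N=K\cap N\). Part (1) of the next lemma is the basic observation of \cite{KT85}.

\begin{lemma}\label{lem:split}
Let \(K\leq H\) and \(N\trianglelefteq H\).
\begin{enumerate}
\item The number \(h(K,H)\) is the maximum of \(h(K,D)+h(D,H)\) over the complements \(D\) to \(N\) over \(K\). It is \(-\infty\) if there are none.
\item For such a \(D\), the map \(x\mapsto xN\) is an isomorphism \([K,D]\cong[KN,H]\). The map \(y\mapsto y\cap N\) identifies \([D,H]\) with the lattice of \(D\)-invariant subgroups of \(N\) which contain \(K\cap N\).
\item The map \((x,y)\mapsto x(y\cap N)\) embeds \([K,D]\times[D,H]\) in \([K,H]\).
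\end{enumerate}
\end{lemma}
\begin{proof}
If \(KN=K\), then the only complement is \(H\), and if \(KN=H\), then it is \(K\). In these cases (1) is trivial. Otherwise, Dedekind's law shows that the subgroups \(D\) are the lattice complements of \(KN\) in \([K,H]\). They all have the same order, so they form an antichain. Now (1) follows from Theorems \ref{thm:IZ} and \ref{thm:BW} and the K\"unneth formula for joins.

In (2), the inverse maps are intersection with \(D\) and multiplication by \(D\). In (3), the product is a subgroup because \(x\) normalises \(y\cap N\). Multiplying it by \(N\) gives \(xN\), and intersecting it with \(N\) gives \(y\cap N\). By (2), the map is an embedding.
\end{proof}

\begin{corollary}\label{cor:extension}
If \(N\trianglelefteq G\), then \(g(G)\leq g(N)+g(G/N)\). If \(N\) is an abelian minimal normal subgroup, then \(h(K,G)\leq1+g(G/N)\) for all \(K\leq G\).
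\end{corollary}
\begin{proof}
For \(K\leq H\leq G\), apply Lemma \ref{lem:split} to \(H\cap N\). Then \([K,D]\) embeds in \(\Sub_{G/N}\) and \([D,H]\) embeds in \(\Sub_N\). Suppose \(H=G\) and \(N\) is abelian. Then every \(D\)-invariant subgroup of \(N\) is normal in \(DN=G\). So if \(N\) is minimal normal, \([D,G]\) has at most two elements.
\end{proof}

\section{Global dimension for \texorpdfstring{\(G\)}{G} solvable}\label{sec:solvable}

A chief factor \(N/R\) of \(H\) is \emph{complemented} if it has a complement in \(H/R\), and a subgroup \(K\) \emph{covers} it if \(N\leq KR\). For \(H\) solvable, let \(c(H)\) be the number of complemented factors in a chief series. This does not depend on the series; see \cite[Chapter A, Section 9]{DH92}.

\begin{lemma}\label{lem:boolean}
Suppose \(h(K,H)=n\geq0\), and \(K\) covers every non-abelian factor of some chief series of \(H\). Then \(\mathcal B_n\) embeds in \([K,H]\), and the series has at least \(n\) complemented factors.
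\end{lemma}
\begin{proof}
We use induction on the length of the series. Let \(N\) be its smallest non-trivial term. Choose \(D\) with \(n=h(K,D)+h(D,H)\) as in Lemma \ref{lem:split}. The inductive hypothesis applies to \([K,D]\cong[KN/N,H/N]\), so we are done if \(D=H\). This is the case if \(N\) is non-abelian, since then \(N\leq K\).

Otherwise \(N\) is abelian and \(D<H\). As in Corollary \ref{cor:extension}, \([D,H]\) has two elements and \(D\cap N=1\). So \(N\) is complemented and \(h(K,D)=n-1\). Lemma \ref{lem:split}(3) embeds \(\mathcal B_{n-1}\times\mathcal B_1\) in \([K,H]\).
\end{proof}

\begin{theorem}\label{thm:solvable}
If \(G\) is solvable, then \(g(G)=i(G)=\max_{H\leq G}c(H)\).
\end{theorem}
\begin{proof}
Lemma \ref{lem:boolean} gives \(g(G)\leq\max_H c(H)\). By Corollary \ref{cor:lower}, it remains to embed \(\mathcal B_{c(H)}\) in \(\Sub_H\). Let \(N\) be a minimal normal subgroup of \(H\), and use induction. If \(N\) has no complement, then \(c(H)=c(H/N)\), and \(\Sub_{H/N}\) embeds in \(\Sub_H\). If it has one, then \(c(H)=c(H/N)+1\), and \(\Sub_{H/N}\times\mathcal B_1\) embeds by Lemma \ref{lem:split}(3).
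\end{proof}

To compare this with \(\rho(G)\), we use a theorem of Dixon \cite{Dix67}. It says that a finite solvable completely reducible linear group \(X\) of degree \(d\) over an algebraically closed field satisfies
\begin{equation}\label{eq:dixon}
\abs{X:F(X)}\leq2^{d-1}3^{(2d-1)/3}\leq2^{3d-1},
\end{equation}
where \(F(X)\) is the Fitting subgroup. This applies to solvable irreducible subgroups of \(\GL_d(\bF_p)\), since \(\bF_p\) is perfect.

\begin{proposition}\label{prop:solvablebound}
If \(G\) is solvable, then \(g(G)\leq4\rho(G)\).
\end{proposition}
\begin{proof}
It is enough to prove \(c(H)\leq4\rho(H)\) for solvable \(H\). Chief factors below \(\Phi H\) are not complemented, so we may assume that \(\Phi H=1\). By a theorem of Gasch\"utz \cite[Chapter A, Theorem 10.6]{DH92}, the subgroup \(F=F(H)\) is then its own centraliser and is a direct product \(V_1\times\dots\times V_r\) of minimal normal subgroups. Let \(d_j\) be the dimension of \(V_j\) over its prime field, so that \(\sum d_j\leq\rho(H)\).

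Let \(H_j\) be the image of \(H\) in \(\GL(V_j)\). Then \(H/F\) embeds in \(\prod H_j\). Let \(E\) be its intersection with \(\prod F(H_j)\), a nilpotent normal subgroup of \(H/F\). Take a chief series through \(F\) and the preimages of \(\Phi E\) and \(E\). There are \(r\) factors below \(F\). Those in \(\Phi E\) are not complemented, since \(\Phi E\leq\Phi(H/F)\). As \(E/\Phi E\) is abelian of square-free exponent, it contains at most \(\rho(H)\) factors. By \eqref{eq:dixon}, at most \(\sum(3d_j-1)\) factors lie above \(E\). Hence
\[
c(H)\leq r+\rho(H)+\sum_{j=1}^r(3d_j-1)\leq4\rho(H).\qedhere
\]
\end{proof}

\section{Removing non-abelian chief factors}\label{sec:descent}

\begin{definition}\label{def:lambda}
Let \(\sigma(G)\) be the product of the orders of the non-abelian composition factors of \(G\). Let \(\lambda(G)\) be the largest \(t\) for which there is a chain of subgroups \(G_0<\dots<G_t\) with \(\sigma(G_0)<\dots<\sigma(G_t)\).
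\end{definition}

The function \(\sigma\) is multiplicative in extensions. Intersecting a subgroup \(M\) with a composition series of \(G\) shows that \(\sigma(M)\leq\sigma(G)\). If this inequality is strict, then \(\lambda(M)<\lambda(G)\).

Now let \(N\trianglelefteq G\). At each step of a chain as above, one of \(\sigma(G_j\cap N)\) and \(\sigma(G_jN/N)\) increases and neither decreases. Therefore
\begin{equation}\label{eq:lambda}
\lambda(G)\leq\lambda(N)+\lambda(G/N),\qquad\text{and so}\qquad\lambda(G)\leq\sum_S\lambda(S),
\end{equation}
where \(S\) runs over the non-abelian composition factors of \(G\), with multiplicity.

The next lemma is the key to the general case.

\begin{lemma}\label{lem:descent}
Suppose \(h(K,H)=n\geq0\), and let \(N/R\) be a non-abelian chief factor of \(H\). Then there is a subgroup \(M<H\) with \(\lambda(M)<\lambda(H)\) and the following properties.
\begin{enumerate}
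\item If \(K\) does not cover \(N/R\), then \(K\leq M\) and \(\gamma[K,M]\geq n-1\).
\item If \(K\) covers \(N/R\), then \(g(M)\geq n\).
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases we will find \(M\) with \(R\leq M<H\) and \(MN=H\). Then \((M\cap N)/R\) is a proper subgroup of \(N/R\), and \(\sigma(N/R)=\abs{N/R}\). It follows that \(\sigma(M)<\sigma(H)\), so \(\lambda(M)<\lambda(H)\).

By Lemma \ref{lem:split}, there is a complement \(D\) to \(N\) over \(K\) with \(n=h(K,D)+h(D,H)\). Since \(D\cap N=K\cap N\), we have \(DR=H\) if and only if \(K\) covers \(N/R\).

Suppose that \(DR\neq H\). Applying Lemma \ref{lem:split} again gives a complement \(E\) to \(R\) over \(D\) with
\[
n=h(K,D)+h(D,E)+h(E,H).
\]
Here \([D,E]\cong[DR,H]\), so \(D<E\). By Lemma \ref{lem:basic}(2), there is \(E'\) with \(D\leq E'<E\) and \(h(D,E')\geq h(D,E)-1\). Put \(M=E'R\). This is a proper subgroup by Lemma \ref{lem:split}(2), and \(MN\supseteq DN=H\). The two embeddings given by Lemma \ref{lem:split}(3) restrict to embeddings
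\[
[D,E']\times[E,H]\longrightarrow[D,M]
\qquad\text{and}\qquad
[K,D]\times[D,M]\longrightarrow[K,M].
\]
Parts (3) and (4) of Lemma \ref{lem:basic} now give \(\gamma[K,M]\geq n-1\).

Suppose instead that \(N\leq KR\), so that \(DR=H\). Let \(P/R\) be a non-trivial Sylow subgroup of \(N/R\), and put \(M=N_H(P)\). Then \(R\leq M<H\), and \(MN=H\) by the Frattini argument. Consider the order-preserving map
\[
[K,D]\times[D,H]\longrightarrow\Sub_M,\qquad(x,y)\longmapsto z=(x\cap M)(y\cap R).
\]
We have \(z\cap R=y\cap R\), and this determines \(y=D(y\cap R)\). Also \(xN=xR\), so Dedekind's law gives
\[
xN=(M\cap xR)N=(M\cap x)N=zN.
\]
This determines \(x=D\cap xN\). Both recipes preserve order, so the map is an embedding. Hence \(g(M)\geq n\).
\end{proof}

\begin{theorem}\label{thm:disklike}
For all \(K\leq H\) we have \(i(K,H)\leq\gamma[K,H]\leq i(K,H)+\lambda(H)\). Hence, for every disk-like transfer system \(\cO\),
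\[
i(\cO)\leq\gldim(\OMackey^G_\bQ)\leq i(\cO)+\lambda(G).
\]
\end{theorem}
\begin{proof}
The lower bound is Corollary \ref{cor:lower}. We prove the upper bound by induction on \(\abs{H}\). Passing to a subinterval does not increase \(i\) or \(\lambda\), so we may assume that \(\gamma[K,H]=h(K,H)\). If \(K\) covers every non-abelian chief factor of \(H\), apply Lemma \ref{lem:boolean}. Otherwise Lemma \ref{lem:descent}(1) gives
\[
\gamma[K,H]\leq1+\gamma[K,M]\leq1+i(K,M)+\lambda(M)\leq i(K,H)+\lambda(H).
\]
The second statement follows by Corollary \ref{cor:disklike}.
\end{proof}

\begin{proposition}\label{prop:descent}
Every group \(G\) satisfies \(g(G)\leq4\rho(G)+\lambda(G)\).
\end{proposition}
\begin{proof}
Choose \(K\leq H\leq G\) with \(h(K,H)=g(G)\). If \(H\) is solvable, apply Proposition \ref{prop:solvablebound}. Otherwise, either case of Lemma \ref{lem:descent} gives a proper subgroup \(M\) with \(g(G)\leq1+g(M)\) and \(\lambda(M)<\lambda(G)\). The result follows by induction on \(\abs{G}\).
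\end{proof}

\section{An upper bound for every finite group}\label{sec:simple}

It remains to bound \(\lambda(G)\) by a multiple of \(\rho(G)\). The main case is that of a simple group of Lie type. The length of an arbitrary chain of subgroups is of no use here, since a torus can contain a long cyclic chain.

We say that a non-abelian simple group has \emph{characteristic \(p\)} if it is isomorphic to a simple group of Lie type in characteristic \(p\). We include the four derived groups \(\Sp_4(2)'\), \(G_2(2)'\), \({}^2G_2(3)'\) and \({}^2F_4(2)'\). We use the classification of finite simple groups, the solvability of their outer automorphism groups, and the following three results.
\begin{enumerate}
\item[(LP)] For each \(d\) there is a number \(J(d)\) with the following property. For any prime \(p\) and any finite subgroup of \(\GL_d(\overline{\bF}_p)\), the product of the orders of the non-abelian composition factors not of characteristic \(p\) is at most \(J(d)\). This follows from Larsen and Pink \cite[Theorem 0.2]{LP11}.
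\item[(T)] Let \(T\) be simple of characteristic \(p\), and not one of the four derived groups. A maximal subgroup which contains a Sylow \(p\)-subgroup is parabolic, and so has a non-trivial normal \(p\)-subgroup. This is a lemma of Tits; see \cite[(1.6)]{Sei73}.
\item[(CST)] Every chain of subgroups of \(S_m\) has length less than \(3m/2\); see \cite{CST89}.
\end{enumerate}

For groups of large rank we also need the following consequence of Aschbacher's theorem \cite{Asc84}.

\begin{lemma}\label{lem:aschbacher}
There is a constant \(c_0\geq1\) with the following property. Let \(T\) be a simple classical group whose natural module has dimension \(n\geq13\) over a field with \(p^e\) elements. Then each maximal subgroup \(M\) of \(T\) satisfies one of the following.
\begin{enumerate}
\item[(a)] Every non-abelian composition factor of \(M\) has characteristic \(p\).
\item[(b)] There is \(B\trianglelefteq M\) such that \(M/B\) embeds in \(S_n\), every non-abelian composition factor of \(B\) has characteristic \(p\), and \(v_p(B)\leq en^2/10\).
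\item[(c)] We have \(\log_2\sigma(M)\leq c_0n\log_2n\).
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite[Theorem 1.2.1]{KL90}, the subgroup \(M\) belongs to one of the geometric classes \(\mathcal C_1,\dots,\mathcal C_8\), whose members are described in \cite[Chapter 4]{KL90}, or to the class \(\mathcal S\). Members of \(\mathcal C_1,\mathcal C_3,\mathcal C_4,\mathcal C_5\) and \(\mathcal C_8\) are built from classical groups in characteristic \(p\) and solvable groups. They satisfy (a).

A member of \(\mathcal C_2\) or \(\mathcal C_7\) permutes \(t\) summands or tensor factors of dimension \(m\), where \(n=tm\) or \(n=m^t\). The kernel \(B\) of this action is built in the same way, and is a section of \(\GL_m(p^e)^t\). If \(t\leq4\), then (a) holds. If \(t\geq5\), then \(v_p(B)\leq etm^2/2\leq en^2/10\), so (b) holds.

For a member of \(\mathcal C_6\) we have \(n=r^m\) with \(r\) prime, and \(\sigma(M)\leq\abs{\Sp_{2m}(r)}\leq r^{2m^2+m}\). This gives (c).

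A member of \(\mathcal S\) is almost simple, and its socle \(S\) has a faithful projective representation of degree \(n\) in characteristic \(p\). We have \(\sigma(M)=\abs{S}\). If \(S\) has characteristic \(p\), then (a) holds. If \(S=A_m\) with \(m\geq9\), then \(m\leq n+2\) by \cite[Proposition 5.3.7]{KL90}. If \(S\) is of Lie type in another characteristic, then \(\log\abs{S}=O((\log n)^2)\) by the Landazuri--Seitz bounds \cite[Theorem 5.3.9]{KL90}. Only finitely many groups \(S\) remain. So (c) holds in all these cases for a suitable \(c_0\).
\end{proof}

\begin{proposition}\label{prop:lie}
There is a constant \(A\) such that \(\lambda(T)\leq Av_p(T)\) for every prime \(p\) and every simple group \(T\) of characteristic \(p\).
\end{proposition}
\begin{proof}
Choose \(n_0\geq13\) such that
\begin{equation}\label{eq:n0}
c_0n\log_2n+1\leq\frac{n(n-2)}4-\frac{n^2}{10}\qquad\text{for all }n\geq n_0.
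\end{equation}
Call \(T\) \emph{large} if it is classical with natural module of dimension at least \(n_0\). The remaining groups have bounded rank. So there is a number \(d_0\) such that each of them embeds in \(\GL_{d_0}(\overline{\bF}_p)\), using the adjoint representation. Choose \(A\geq1+\log_2J(d_0)\), large enough that the result holds for the four derived groups.

We use induction on \(\abs{T}\). Since \(\lambda(T)\leq1+\max_M\lambda(M)\), it is enough to show that \(\lambda(M)+1\leq Av_p(T)\) for each maximal subgroup \(M\). Let \(\alpha\) be the sum of \(v_p(S)\) over the composition factors \(S\) of \(M\) of characteristic \(p\). Let \(\beta\) be the sum of \(\log_2\abs{S}\) over the other non-abelian composition factors. By \eqref{eq:lambda} and the inductive hypothesis,
\[
\lambda(M)\leq A\alpha+\beta.
\]
By (T), either \(v_p(M)<v_p(T)\) or \(M\) has a composition factor of order \(p\). In both cases \(\alpha\leq v_p(T)-1\). So we are done whenever \(\beta\leq A-1\). By (LP), this holds if \(T\) is not large. It also holds in case (a) of Lemma \ref{lem:aschbacher}, where \(\beta=0\).

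Suppose that \(T\) is large and \(M\) satisfies (b) or (c). In case (b), we have \(\lambda(B)\leq Aen^2/10\) by induction, and \(\lambda(M/B)\leq n\log_2n\). In case (c), we have \(\lambda(M)\leq\log_2\sigma(M)\) by \eqref{eq:lambda}. In both cases \eqref{eq:n0} gives
\[
\lambda(M)+1\leq\frac{Aen^2}{10}+c_0n\log_2n+1\leq\frac{Aen(n-2)}4.
\]
The order formulas for the classical groups show that \(v_p(T)\geq en(n-2)/4\), which completes the induction.
\end{proof}

\begin{corollary}\label{cor:simple}
There is a constant \(A'\) such that \(\lambda(T)\leq A'\rho(T)\) for every non-abelian simple group \(T\).
\end{corollary}
\begin{proof}
There are finitely many sporadic groups. For alternating groups, \(\lambda(A_m)<3m/2\) by (CST), while \(\rho(A_m)\geq\lfloor m/3\rfloor\). For \(T\) of characteristic \(p\), it is enough by Proposition \ref{prop:lie} to bound \(v_p(T)\) by a multiple of \(\rho(T)\).

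If \(T\) is not large, then its Sylow \(p\)-subgroup is conjugate to a group of unitriangular \(d_0\times d_0\) matrices. It therefore has a series of length less than \(d_0\) with elementary abelian factors, and \(v_p(T)\leq d_0\rho(T)\).

If \(T\) is large, then \(v_p(T)\leq en^2/2\). Let \(m\geq(n-2)/2\) be the Witt index, or \(\lfloor n/2\rfloor\) in the linear case. The unipotent radical of the stabiliser of a totally singular \(m\)-dimensional subspace contains an elementary abelian subgroup of rank \(em(m-1)/2\). As \(n\geq13\), this gives \(v_p(T)\leq7\rho(T)\).
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
There is a constant \(C\) such that, for every finite group \(G\) and every field \(k\),
\[
\rho(G)\leq i(G)\leq g(G)\leq C\rho(G).
\]
If \(\abs{G}\) is invertible in \(k\), then \(\rho(G)\leq\gldim(\Coeff^{\,G}_k)\leq C\rho(G)\). For every disk-like transfer system \(\cO\), we have \(\gldim(\OMackey^G_\bQ)\leq C\rho(G)\).
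\end{theorem}
\begin{proof}
The lower bounds are Corollary \ref{cor:lower}. Let \(\overline G\) be the quotient of \(G\) by its largest solvable normal subgroup. Its socle is a product \(T_1\times\dots\times T_s\) of non-abelian simple groups, and has trivial centraliser. The quotient of \(\overline G\) by the socle is an extension of a subgroup of \(\prod\operatorname{Out}(T_j)\), which is solvable, by a subgroup of \(S_s\). Taking products of abelian sections shows that \(s\leq\sum\rho(T_j)\leq\rho(G)\). So \eqref{eq:lambda}, (CST) and Corollary \ref{cor:simple} give
\[
\lambda(G)\leq\sum_{j=1}^s\lambda(T_j)+\frac{3s}2\leq\Big(A'+\frac32\Big)\rho(G).
\]
By Proposition \ref{prop:descent}, we may take \(C=A'+11/2\). The last two statements follow from Lemma \ref{lem:reduction} and Corollary \ref{cor:disklike}.
\end{proof}

\begin{corollary}\label{cor:homology}
Every irredundant subset of \(G\) has at most \(C\rho(G)\) elements. If \(K<H\leq G\), then \(\widetilde H_j(\abs{(K,H)};\bZ)=0\) for all \(j>C\rho(G)-2\).
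\end{corollary}
\begin{proof}
The first statement is part of Theorem \ref{thm:main}. That theorem holds over every field, so the second follows from Theorem \ref{thm:IZ} and the universal coefficient theorem.
\end{proof}

\section{Global dimension for symmetric and alternating groups}\label{sec:symmetric}

We use Mar\'oti's result \cite[Corollary 1.4]{Mar02} that a primitive subgroup of \(S_n\) which does not contain \(A_n\) has order at most \(2^{n-1}\), apart from the \(24\) groups in the following table.
\[
\begin{array}{c|l@{\qquad}c|l}
n&\text{groups}&n&\text{groups}\\ \hline
5&\AGL_1(5)&11&M_{11}\\
6&\PSL_2(5),\ \PGL_2(5)&12&M_{11},\ M_{12}\\
7&\PSL_3(2)&13&\PSL_3(3)\\
8&\mathrm{A\Gamma L}_1(8),\ \AGL_3(2),\ \PSL_2(7),\ \PGL_2(7)&15&\PSL_4(2)\\
9&\AGL_2(3),\ \PSL_2(8),\ \mathrm{P\Gamma L}_2(8)&16&2^4{:}A_7,\ \AGL_4(2)\\
10&S_6,\ M_{10},\ \PGL_2(9),\ \mathrm{P\Gamma L}_2(9)&23,\ 24&M_{23},\ M_{24}
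\end{array}
\]

\begin{theorem}\label{thm:symmetric}
For \(n\geq2\) and any field \(k\), we have \(g(S_n)=n-1\) and \(g(A_n)=n-2\). For \(k=\bQ\), these are the global dimensions of the categories of rational coefficient systems.
\end{theorem}
\begin{proof}
The sets \(\{(1\,j)\mid j\geq2\}\) and \(\{(1\,2\,j)\mid j\geq3\}\) are irredundant, which gives the lower bounds. Since \(g(S_n)\leq g(A_n)+1\) by Corollary \ref{cor:extension}, it remains to show that \(g(A_n)\leq n-2\). For \(n\leq4\) this follows from Theorem \ref{thm:solvable}. For \(n\geq5\), we prove by induction on \(n\) that
\begin{equation}\label{eq:claim}
h(K,H)\leq n-3\quad\text{whenever }K\leq H<A_n.
\end{equation}
This implies \(g(A_n)\leq n-2\) by Lemma \ref{lem:basic}(2). We may assume that \(h(K,H)\geq0\).

\emph{Suppose that \(H\) is intransitive.} Then \(H\leq(S_a\times S_b)\cap A_n\), where \(a+b=n\) and \(a\geq3\). This group has the normal subgroup \(A_a\) with quotient \(S_b\). So \(h(K,H)\leq(a-2)+(b-1)=n-3\).

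\emph{Suppose that \(H\) is transitive and imprimitive}, with \(b\geq2\) blocks of size \(a\geq2\). Let \(N\) be the kernel of the action on the blocks, and put \(R=N\cap(A_a)^b\). Applying Lemma \ref{lem:split} to \(N\) and then to \(R\), we obtain \(K\leq D\leq E\leq H\) with \(DN=H\) and
\[
h(K,H)=h(K,D)+h(D,E)+h(E,H).
\]
The first term is at most \(g(S_b)=b-1\), and the third is at most \(g(R)\leq b(a-2)\).

Taking signs embeds \(N/R\) in the module \(W\) of vectors of even weight in \(\bF_2^b\). So \([D,E]\cong[DR,H]\) is an interval in the lattice of \(D\)-submodules of \(W\), and \(h(D,E)\leq\dim W=b-1\). Suppose that equality holds. Then the interval is the whole lattice, and all composition factors of \(W\) have dimension one. If the socle of \(W\) were proper, it would have no complement, contradicting Theorem \ref{thm:BW}. So \(D\) acts trivially on \(W\). Since \(D\) is transitive on the blocks, this forces \(b=2\). For \(b\geq3\) we therefore have
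\[
h(K,H)\leq(b-1)+(b-2)+b(a-2)=n-3.
\]

Let \(b=2\) and \(a\geq5\), and let \(U\) be a proper \(E\)-invariant subgroup of \(A_a\times A_a\). As \(E\) exchanges the blocks, the two projections of \(U\) have the same order. If they are proper, then \(g(U)\leq2(a-3)\) by \eqref{eq:claim} for \(A_a\). Otherwise \(U\cong A_a\), and \(g(U)\leq a-2\leq2(a-3)\). Lemmas \ref{lem:basic}(2) and \ref{lem:split}(2) now give \(h(E,H)\leq2a-5\). Hence \(h(K,H)\leq2a-3=n-3\).

If \(b=2\) and \(a=3\), then \(H\leq C_3^2\rtimes C_4\), so \(h(K,H)\leq2+1=3\).

If \(b=2\) and \(a=4\), then \(H\) is solvable, and by Lemma \ref{lem:boolean} we need \(c(H)\leq5\). At most two chief factors lie above \(R\). Let \(V\cong C_2^4\) be the Sylow \(2\)-subgroup of \(A_4\times A_4\), and write \(\abs{R:H\cap V}=3^j\).
\begin{itemize}
\item If \(j=0\), then \(H\) is a \(2\)-subgroup of \(A_8\). A Sylow \(2\)-subgroup is non-abelian of order \(2^6\), so \(c(H)\leq5\).
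\item If \(j=1\), then \(R\) acts non-trivially on both factors \(C_2^2\) of \(V\), since \(H\) exchanges them. So \(H\cap V\) contains at most two chief factors, and \(c(H)\leq2+1+2\).
\item If \(j=2\), then \(H\) acts irreducibly on \(V\), and \(c(H)\leq2+2+1\).
\end{itemize}

\emph{Suppose that \(H\) is primitive.} By Lemma \ref{lem:basic}(1), we may assume that \(\Omega(H)\geq n-2\). If \(\abs{H}\leq2^{n-1}\), then \(\abs{H}\) is \(2^{n-2}\), \(2^{n-1}\) or \(3\cdot2^{n-3}\). So \(H\) is solvable, and hence affine. As \(n\geq5\) is a prime power dividing \(\abs{H}\), we have \(n=2^d\) with \(d\geq3\). A point stabiliser acts faithfully and irreducibly on \(\bF_2^d\), so it has no non-trivial normal \(2\)-subgroup. Its action on the cosets of a Sylow \(2\)-subgroup therefore embeds it in \(S_3\). This forces \(d\leq2\), a contradiction.

So \(H\) appears in the table. It is not \(\PGL_2(5)\), which contains a \(6\)-cycle. The remaining groups with \(\Omega(H)\geq n-2\) are dealt with as follows.
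\begin{itemize}
\item By induction, \(g(\PSL_2(5))=g(A_5)=3\).
\item The maximal subgroups of \(\PSL_3(2)\) are isomorphic to \(S_4\) or have order \(21\). Those of \(\PSL_2(8)\) have \(\Omega\leq4\), and those of \(M_{12}\) have \(\Omega\leq8\); see \cite{ATLAS}. By Lemma \ref{lem:basic}, these three groups have \(g\) at most \(4\), \(5\) and \(9\).
\item Corollary \ref{cor:extension} then gives \(g(\PGL_2(7))\leq5\), \(g(\mathrm{P\Gamma L}_2(8))\leq6\) and \(g(\mathrm{P\Gamma L}_2(9))\leq g(A_6)+2=6\).
\item For the affine groups, Corollary \ref{cor:extension} gives \(h(K,H)\leq1+g(H_0)\), where \(H_0\) is a point stabiliser. This is at most \(2\), \(5\), \(6\) and \(11\) for \(\AGL_1(5)\), \(\AGL_3(2)\), \(\AGL_2(3)\) and \(\AGL_4(2)\).
\end{itemize}
In each case \eqref{eq:claim} holds. The last statement of the theorem is Lemma \ref{lem:reduction}.
\end{proof}

\begin{remark}
Shareshian \cite{Sha03} proved that \(\abs{(1,S_n)}\) has non-zero rational homology in degree \(n-3\). Theorem \ref{thm:symmetric} shows that no interval of subgroups of \(S_n\) has homology in any higher degree.
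\end{remark}

\section{The Frattini conjecture}\label{sec:frattini}

Let \(k=\bQ\) and put
\[
f(G)=\max_{H\leq G}h(\Phi H,H).
\]
The Frattini conjecture \cite[Conjecture 8.3]{BBHK} asserts that \(f(G)=g(G)\). We use the following fact from \cite{KT85}, which follows by induction from Lemma \ref{lem:split}. For a solvable group \(S\), the number \(h(1,S)\) is the length of a chief series if all its factors are complemented, and is \(-\infty\) otherwise.

Since \(17\equiv1\pmod 8\), the group \(\PSL_2(17)\) contains \(S_4\). Let \(B\leq\SL_2(17)\) be its preimage, the binary octahedral group of order \(48\).

\begin{theorem}\label{thm:frattini}
Every finite group satisfies \(f(G)\leq g(G)\leq Cf(G)\). For \(G=\bF_{17}^2\rtimes B\), we have \(f(G)\leq3\) and \(g(G)\geq4\).
\end{theorem}
\begin{proof}
Choose an abelian section \(X/Y\) of square-free exponent with \(\Omega(X/Y)=\rho(G)\). Let \(H\leq X\) be minimal with \(HY=X\). Then \(H\cap Y\leq\Phi H\), and equality holds because \(\Phi(X/Y)=1\). So \(h(\Phi H,H)=h(1,X/Y)=\rho(G)\). The first statement now follows from Theorem \ref{thm:main}.

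Let \(V=\bF_{17}^2\) and \(G=V\rtimes B\). We record three facts.
\begin{enumerate}
\item A non-identity element of \(B\) is semi-simple with determinant one, so it does not have the eigenvalue one.
\item An element of order three acts irreducibly on \(V\), since \(3\) does not divide \(16\).
\item The only involution in \(B\) is \(-1\). So \(\langle-1\rangle\) has no complement in a subgroup of \(B\) whose order is divisible by four.
\end{enumerate}
By (2) and (3), we have \(c(G)=1+c(B)=1+c(S_4)=4\). So \(g(G)\geq4\) by Theorem \ref{thm:solvable}. Also \(g(B)\leq3\). Indeed, a subgroup \(B_0\leq B\) either has order dividing six or, by (3), satisfies \(c(B_0)=c(B_0/\langle-1\rangle)\leq g(S_4)=3\).

We show that \(h(N,H)\leq3\) whenever \(N\trianglelefteq H\leq G\). Put \(S=H/N\), and assume that \(h(1,S)\geq0\). Let \(W=H\cap V\), and let \(B_0\cong H/W\) be the image of \(H\) in \(B\). If \(W\leq N\), then \(S\) is a section of \(B\), so \(h(1,S)\leq3\).

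Otherwise \(N\) acts trivially on the non-zero module \(W/(W\cap N)\), and so \(N\leq W\) by (1). Then \(B_0\) is a quotient of \(S\), so all its chief factors are complemented. By (3), its order divides six. If three divides this order, then \(W/N=V\) is a single chief factor by (2), and \(S\) has at most \(1+2\) chief factors. If not, then \(S\) has at most \(2+1\) chief factors. In both cases \(h(1,S)\leq3\).
\end{proof}

\section{Examples}\label{sec:examples}

The first example gives a lower bound on the constant in Theorem \ref{thmA}.

\begin{example}
Let \(G=(S_3)^m\). It has an irredundant set of \(2m=\Omega(G)\) transpositions, so \(g(G)=2m\). The function \(\rho\) is subadditive in extensions and \(\rho(S_3)=1\), so \(\rho(G)=m\). Hence \(C\geq2\), even for solvable groups with \(\rho(G)\) large.
\end{example}

The second shows that the error term in Theorem \ref{thmB} cannot be removed.

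\begin{example}\label{ex:psl}
Let \(G=\PSL_2(23)\). Its maximal subgroups are the Borel subgroups \(C_{23}\rtimes C_{11}\), dihedral groups of orders \(22\) and \(24\), and copies of \(S_4\). Every proper subgroup \(H\) is solvable with \(c(H)\leq3\). An irredundant generating set of \(G\) has at most three elements, by Whiston and Saxl \cite{WS02} and Jambor \cite{Jam13}. So \(i(G)=3\).

The complex \(\Delta=\abs{(1,G)}\) is connected. Indeed, any two involutions lie in a common proper subgroup, and each Borel subgroup meets a dihedral group of order \(22\) non-trivially. Three points of the projective line give a hexagon in \(\Delta\), whose vertices are their stabilisers and the pairwise intersections of these. Its edges lie in no \(2\)-simplex, so \(H_1(\Delta;\bQ)\neq0\).

The reduced Euler characteristic of \(\Delta\) is the M\"obius number of \(G\), which is zero by Hall \cite{Hal36}. So \(\Delta\) has rational homology in some even degree at least two. Therefore \(\gldim(\Coeff^{\,G}_\bQ)\geq4>i(G)\).
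\end{example}

The last example confirms \cite[Conjecture 8.2]{BBHK}, which predicts that the poset \(\Sub_G/G\) of conjugacy classes can give the wrong global dimension.

\begin{example}
Let \(G=\bF_8\rtimes\bF_8^\times\). By Theorem \ref{thm:solvable}, the global dimension of rational coefficient systems is three, realised by the subgroup \(C_2^3\). The group \(\bF_8^\times\) is transitive on the subgroups of order two and on those of order four. So \(\Sub_G/G\) is the union of the chains
\[
1<C_2<C_2^2<C_2^3<G\qquad\text{and}\qquad1<C_7<G.
\]
Its largest open interval is homotopy equivalent to \(S^0\), and all the others are chains. By Theorem \ref{thm:IZ}, its incidence algebra has global dimension two.
\end{example}

\end{document}
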